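# Separating Diffractive and Non-Diffractive Events with a Single Minimum-Bias Sample at LHC Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuations in non-diffractive p–p collisions produce rapidity gaps that imitate diffraction. The DEMIX method separates the two classes only if they are mutually irreducible and an undistorted, diffraction-enriched sample is available. Both requirements are removed here for Poisson cluster emission with arbitrary event-by-event fluctuations and unknown cluster decays. If a cluster yields at most three negative tracks in a rapidity window, explicit event weights recover the diffractive fraction and both multiplicity distributions from one unlabelled sample. With four tracks per cluster this is impossible in general. With at most two, counting tracks modulo three lowers the bound on the fake-gap contribution from $e^{-\lambda}$ to $e^{-3\lambda/2}$, where $\lambda$ is the mean number of contributing clusters, and the exponent 3/2 is optimal. If non-diffractive events have $\lambda\ge a$, with $1\le a\le\ln N$, the best worst-case error with $N$ events is then $\exp[-\Theta((a^4\ln N)^{1/5})]$. All results are analytic.

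## I. Introduction

Diffraction accounts for roughly a quarter of the inelastic p–p cross-section at the LHC, and its modelling limits the precision with which that cross-section is known [1–3]. In a diffractive collision a colour singlet is exchanged, so some rapidity interval contains no source of particles. An empty interval does not establish this, because a source may be present and emit nothing detectable. Khoze *et al.* [4] found gaps wider than three units in about 25% of simulated non-diffractive events with $p_T>0.5$ GeV. They also noted that fake gaps need not fall exponentially with width, which makes their subtraction model dependent.

Dash, Behera and Nandi [5] proposed to treat this problem with DEMIX, which had been used for quark and gluon jets [6–8]. The method takes two samples whose distributions of charged multiplicity $x$ are

$$p_i(x)=c_i\,p_D(x)+(1-c_i)\,p_{ND}(x),\qquad c_1>c_2. \tag{1}$$

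It assumes mutual irreducibility, $\inf_x p_D/p_{ND}=\inf_x p_{ND}/p_D=0$. With $\kappa_{ij}=\inf_x p_i/p_j$, it returns

$$c_2=\frac{\kappa_{21}(1-\kappa_{12})}{1-\kappa_{12}\kappa_{21}}. \tag{2}$$

In Ref. [5] this reproduced the 29% diffractive fraction of Pythia 8. The enriched sample, however, was assembled from generator labels.

The obvious experimental substitute is to take the gap events as sample 1 and all events as sample 2. Let $P_0$ be the gap probability and $q=\inf_xP(\text{gap}\,|\,x)$. Then $p_1/p_2=P(\text{gap}\,|\,x)/P_0$, and $P(\text{gap}\,|\,0)=1$. Hence $\kappa_{21}=P_0$ and $\kappa_{12}=q/P_0$, and Eq. (2) becomes

$$c_2=\frac{P_0-q}{1-q}. \tag{3}$$

If gaps die out at high multiplicity, then $q=0$. DEMIX returns the cut that was put in, with all its fake gaps.

Later methods also use several mixtures of the same components. Simplex demixing [9] handles many classes and retains irreducibility. Hirose *et al.* [10] replace irreducibility by conditional independence of features within a class. Related gap studies use the multiplicity generating function [11] or the pattern of occupied rapidity slices [12].

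The present work obtains the fraction and the base distributions from the minimum-bias sample alone. The enriched sample and irreducibility are replaced by an assumption on emission, which generalizes the independent cluster model used for LHC correlation data [13].

**The emission model.** A cluster $\xi$ is a finite set of reconstructed tracks with a common parent. Each collision has an unobserved finite intensity measure $\Lambda$ on the set of clusters. Given $\Lambda$, the clusters form a Poisson process. Different collisions are independent and identically distributed.

The distribution of $\Lambda$ is arbitrary. It can describe impact parameter, multiple interactions, jets and long-range correlations, and it includes all mixtures of negative binomial multiplicities. Decay kinematics and independent track losses are absorbed in $\Lambda$ and need not be known.

Fix a pseudorapidity window $W$ in the acceptance, and call the negative tracks in $W$ *tags*. Let $n$ be the number of tags in the event, and let $x(\xi)$ and $n(\xi)$ be the numbers of tracks and tags in a cluster. Assume $n(\xi)\le m$. Using one charge keeps $m$ small, since a neutral cluster needs at least eight charged decay products to give four tags.

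Put $\lambda_j=\Lambda\{n(\xi)=j\}$ and $\lambda=\lambda_1+\dots+\lambda_m$. Then

$$\langle z^n\rangle_\Lambda=g_{\boldsymbol\lambda}(z)=\exp\Big[\sum_{j=1}^m\lambda_j(z^j-1)\Big]. \tag{4}$$

An event is called *diffractive* across $W$ if it has no source there, $\lambda=0$, and *non-diffractive* otherwise. The diffractive fraction is $c=P(\lambda=0)$. A cut on $n=0$ measures the larger quantity $P_0=\langle e^{-\lambda}\rangle$.

For $m=1$ the problem is classical. The distribution of $\lambda$ is identifiable [14], and alternating weights for extrapolating Poisson counts were introduced by Good and Toulmin [15] and smoothed in Ref. [16]. Bounds on zero counts in mixed and in compound Poisson distributions are given in Ref. [17].

For $m\ge2$ the classical identification argument fails. The function $e^\lambda g_{\boldsymbol\lambda}$ obeys the heat equation in $(\lambda_1,\lambda_2)$, and such an equation prevents identification of the mixing distribution [18]. The diffractive component can nevertheless be extracted.

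**Result 1.** *Let $m\le3$. For $T,\alpha>0$ define the bounded weights*

$$w_n=\frac{T^n\cos(\pi n/2)}{(n+1)\,\Gamma(1+\alpha n)}. \tag{5}$$

*Then, for $0<s\le1$, the minimum-bias average satisfies*

$$\lim_{T\to\infty}\ \lim_{\alpha\to0}\ \langle s^xw_n\rangle=c\sum_xp_D(x)s^x\equiv H(s). \tag{6}$$

*Hence one sample determines $c$, $c\,p_D$ and $(1-c)p_{ND}$. All three can be estimated consistently, the last two in $\ell^1$.*

*Proof.* Take $m=3$. Throughout the paper, let

$$U_t=\{z:\operatorname{Re}z^j<t\text{ for }j=1,\dots,m\}.$$

For $t>0$ this open set is star-shaped about 0. The set $U_1$ contains the open unit disc and the whole imaginary axis.

The Poisson generating functional gives, for $|z|<1$,

$$\langle s^xz^n\rangle=\Phi(z)\equiv\Big\langle A(s)\exp\Big[\sum_j\lambda_j(s)z^j-\lambda\Big]\Big\rangle, \tag{7}$$

where

$$\lambda_j(s)=\int_{n(\xi)=j}s^{x(\xi)}d\Lambda,\qquad A(s)=\exp\int_{n(\xi)=0}(s^{x(\xi)}-1)\,d\Lambda .$$

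Since $0\le\lambda_j(s)\le\lambda_j$ and $A\le1$, the quantity averaged on the right has modulus at most 1 on $U_1$. Thus $\Phi$ is analytic on $U_1$, with $|\Phi|\le1$.

Surround the segment $[-iT,iT]$ by a thin rectangle lying, with its interior, in $U_1$. Let $E_\alpha(u)=\sum_nu^n/\Gamma(1+\alpha n)$. Cauchy's formula for the Taylor coefficients of $\Phi$ gives, for $z$ on the segment,

$$\Big\langle\frac{s^xz^n}{\Gamma(1+\alpha n)}\Big\rangle=\frac1{2\pi i}\oint\Phi(\zeta)E_\alpha(z/\zeta)\frac{d\zeta}{\zeta}.$$

Mittag-Leffler's summation theorem [19] states that $E_\alpha(u)\to1/(1-u)$ as $\alpha\to0$, uniformly on compact subsets of $\mathbb C\setminus[1,\infty)$. The ratios $z/\zeta$ form such a compact set. The average therefore tends to $\Phi(z)$, uniformly in $z$, $s$ and the model.

Averaging $z^n/\Gamma(1+\alpha n)$ over the segment gives Eq. (5). The inner limit in Eq. (6) is thus

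$$\Big\langle A(s)e^{-\lambda}\,\frac1{2T}\int_{-T}^Te^{\,i\lambda_1(s)t-\lambda_2(s)t^2-i\lambda_3(s)t^3}dt\Big\rangle .$$

If $\lambda>0$, some $\lambda_j(s)$ is positive, and the integral stays bounded as $T\to\infty$:

- If $\lambda_2(s)>0$, it converges absolutely.
- If $\lambda_2(s)=0<\lambda_3(s)$, it is a convergent Airy integral.
- Otherwise it equals $2\sin(\lambda_1(s)T)/\lambda_1(s)$.

If $\lambda=0$, the quantity averaged is $A(s)=\langle s^x\rangle_\Lambda$. Dominated convergence proves Eq. (6). Then $c=H(1)$, and $(1-c)p_{ND}=p-c\,p_D$, where $p$ is the minimum-bias distribution.

For estimation, choose $\alpha(T)$ so that the error of the inner limit is at most $1/T$. Let $T$ grow with the number $N$ of events slowly enough that $\sup_n|w_n|\le N^{1/4}$. The sample mean $\hat H(s)$ of $s^xw_n$ has variance at most $N^{-1/2}$, and its expectation is bounded and tends to $H(s)$. Hence $\hat H\to H$ in $L^2[0,1]$ in probability.

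Let $\hat p$ be the normalized multiplicity histogram. Choose numbers $0\le d_x\le\hat p(x)$ that minimize the $L^2$ distance of $\sum_x d_xs^x$ from $\hat H$. The admissible choice $\min(c\,p_D,\hat p)$ tends to $c\,p_D$ in $\ell^1$, so the fitted series also tends to $H$ in probability.

Every subsequence has a further subsequence on which this convergence holds almost surely. On it, $0\le d\le\hat p\to p$ makes $d$ relatively compact in $\ell^1$. Every limit point has generating function $H$ and so equals $c\,p_D$. Therefore $d\to c\,p_D$ and $\hat p-d\to(1-c)p_{ND}$ in probability. ∎

The proof of Eq. (6) is unchanged if $s^x$ is replaced by $\prod_{\rm tracks}u$, for any function $0<u\le1$ of the track variables. This gives the generating functional of the diffractive events, and hence their distribution in every track observable.

If no cluster has more than three negative tracks in total, Result 1 also applies to unions of windows. Inclusion–exclusion then gives the probability of each pattern of source-free windows, which separates single, double and central diffractive topologies. No minimum gap width is needed.

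The number three cannot be raised.

**Result 2.** *Let $m=4$ and $a>0$. There are two models with the same distribution of complete events, one with $c=0$ and one with $c>0$. In both, every non-diffractive event has $\lambda\ge a$.*

*Proof.* Let $\mathcal A_m$ be the set of functions on $|z|\le1$ of the form

$$f(z)=\int g_{\boldsymbol\lambda}(z)\,d\sigma(\boldsymbol\lambda), \tag{8}$$

where $\sigma$ is a finite complex measure on $[0,\infty)^m$. Let $\|f\|$ be the infimum of the total variations of such measures. Products correspond to convolutions, so $\|f_1f_2\|\le\|f_1\|\|f_2\|$. Multiplication by $e^{a(z-1)}$ shifts $\sigma$ into $\lambda_1\ge a$.

For $\operatorname{Re}v>1$ and $j\le m$,

$$\frac1{v-z^j}=\int_0^\infty e^{-(v-1)t}\,e^{t(z^j-1)}dt, \tag{9}$$

so this function has norm at most $1/(\operatorname{Re}v-1)$. In particular $\|1/(4-z)\|\le1$, and $z/(4-z)=-1+4/(4-z)$ has norm at most 3. Now write

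$$\frac1{\zeta-z}=\frac{\zeta^{j-1}+\zeta^{j-2}z+\dots+z^{j-1}}{\zeta^j-z^j}.$$

Whenever $\operatorname{Re}\zeta^j\ge2$ for some $j\le m$, it follows that

$$\Big\|\frac1{(4-z)^{m-1}(\zeta-z)}\Big\|\le(3+|\zeta|)^{m-1}. \tag{10}$$

The representing measures are explicit and can be integrated over $\zeta$.

Take $m=4$. Among the five angles $0,\theta,\dots,4\theta$, two lie within $2\pi/5$ of each other on the circle. Hence $\cos j\theta\ge\cos(2\pi/5)>0.3$ for some $1\le j\le4$, and Eq. (10) holds on the whole circle $|\zeta|=7$. Cauchy's formula on this circle, applied to $(4-z)^3e^{-a(z-1)}$, shows that $e^{-a(z-1)}\in\mathcal A_4$.

Multiplying by $e^{a(z-1)}$ gives $1=\int g_{\boldsymbol\lambda}\,d\sigma$ with $\sigma$ supported in $\lambda_1\ge a$. Since $g_{\boldsymbol\lambda}$ has real Taylor coefficients, $\sigma$ may be replaced by its real part $\sigma_+-\sigma_-$. Setting $z=1$ shows that the mass $M$ of $\sigma_+$ exceeds that of $\sigma_-$ by one.

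The probability measures $\sigma_+/M$ and $(\delta_0+\sigma_-)/M$ therefore give the same distribution of $n$. Their diffractive fractions are $0$ and $1/M$. Finally, let a cluster with $j$ tags consist of $j$ independent, identically distributed pairs of opposite charges in $W$. Given $n$, the event then has the same distribution in both models. ∎

**A toy model.** Let a diffractive event contain a Poisson number of tracks outside $W$. Let a non-diffractive event contain the same component together with independent tags, with fixed $\lambda_1>0$ and $\lambda_2$. The event distributions satisfy

$$P_{ND}=e^{-\lambda}P_D+(1-e^{-\lambda})P',$$

where $P'$ is supported on $n\ge1$. The mutually irreducible pair is $(P_D,P')$. This also holds in $x$ alone, because $p'(0)=0$ and $p_D(x)/p'(x)\to0$ at large $x$.

A method that returns the irreducible topics therefore finds $c+(1-c)e^{-\lambda}$. This bias remains with unlimited statistics, complete event information and ideal samples built from labels. For $c=0.29$, $\lambda_1=2$ and $\lambda_2=0.5$, the formulas give:

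| Method | Large-sample value |
|---|---|
| Gap cut, or DEMIX with a gap-selected sample | 0.348 |
| DEMIX with ideal mixtures | 0.348 |
| Counting modulo three, Eq. (11) below | 0.294 |
| Eq. (6) | 0.290 |

The third row uses weight $1$ if $n$ is divisible by three and $-1/2$ otherwise. For any other division of $\lambda=2.5$ between $\lambda_1$ and $\lambda_2$, its bias is at most 0.017.

**Result 3.** *Let $m=2$. Then*

$$\Big\langle\cos\frac{2\pi n}3\Big\rangle_\Lambda=e^{-3\lambda/2}\cos\frac{\sqrt3(\lambda_1-\lambda_2)}2. \tag{11}$$

*No bounded weights with $w_0=1$ satisfy $|\langle w_n\rangle_\Lambda|\le Ce^{-\gamma\lambda}$ for all $\lambda_1,\lambda_2\ge0$ with constants $C$ and $\gamma>3/2$.*

*Proof.* Equation (11) is the real part of Eq. (4) at $z=e^{2\pi i/3}$.

Suppose that such weights exist. One may assume $\gamma<2$. Write $F(\lambda_1,\lambda_2)=\langle w_n\rangle_\Lambda$. For a series $f=\sum f_nz^n$ with summable coefficients, put $\ell[f]=\sum w_nf_n$. The function

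$$J(\zeta)=\ell\Big[\frac1{(4-z)(\zeta-z)}\Big]$$

is analytic on $V_0=\{|\zeta|>1\}$ and vanishes at infinity. By Eq. (9), for $\operatorname{Re}\zeta>1$,

$$J=\int_0^\infty\!\!\int_0^\infty e^{-(\zeta-1)t-3t'}F(t+t',0)\,dt'\,dt .$$

For $\operatorname{Re}\zeta^2>1$, the identity $(\zeta+z)/(4-z)=-1+(\zeta+4)/(4-z)$ gives

$$J=\int_0^\infty e^{-(\zeta^2-1)t}\Big[(\zeta+4)\int_0^\infty e^{-3t'}F(t',t)\,dt'-F(0,t)\Big]dt .$$

By the assumed decay, these integrals are analytic on $V_1=\{\operatorname{Re}\zeta>1-\gamma\}$ and $V_2=\{\operatorname{Re}\zeta^2>1-\gamma\}$, respectively.

The three definitions agree on overlaps. The sets $V_0\cap V_1$ and $V_1\cap V_2$ are connected, the latter being star-shaped, and both contain the real numbers above 1. Any point of $V_0\cap V_2$ can be moved horizontally within that set until $\operatorname{Re}\zeta^2>1$.

The three sets cover the plane. Indeed, a point outside $V_0\cup V_1$ has $|\zeta|\le1$ and $\operatorname{Re}\zeta<-1/2$, so $\operatorname{Re}\zeta^2=2(\operatorname{Re}\zeta)^2-|\zeta|^2>-1/2$.

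Liouville's theorem now gives $J=0$. Its Laurent coefficients $\ell[z^k/(4-z)]$ all vanish. Hence $w_0=4\ell[1/(4-z)]-\ell[z/(4-z)]=0$, a contradiction. ∎

**Finite samples.** In an experiment, an arbitrarily weak source cannot be distinguished from no source; compare Ref. [20]. A uniform error bound therefore requires a minimum activity $\lambda\ge a$ in non-diffractive events.

Under this condition, Eq. (11) shows that the bias of counting modulo three is at most $e^{-a/2}$ times the bias $P_0-c$ of the gap cut. Its standard deviation is at most $3/(4\sqrt N)$. The remaining bias can be removed by letting the weights depend on $N$.

Define $\Delta=\inf_{\hat c}\sup\,\langle|\hat c-c|\rangle$. The infimum runs over all estimators based on $N$ complete events. The supremum runs over all models with the given $m$ in which each event has $\lambda=0$ or $\lambda\ge a$.

**Result 4.** *Let $L=\ln N$ and $1\le a\le L$. Put $\beta=1$ for $m=1$ and $\beta=4$ for $m=2$. There is an absolute constant $C$ such that*

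$$e^{-CK}\le\Delta\le3e^{-K/4},\qquad K=(a^\beta L)^{1/(\beta+1)}. \tag{12}$$

The square root for $m=1$ is the counterpart of the support-size rate of Wu and Yang [21]. The new case is $m=2$. Note that $1\le a\le K\le L$.

*Proof of the upper bound.* Take $\theta=\pi$ for $m=1$ and $\theta=5\pi/8$ for $m=2$, and put $\nu=-\cos\theta$. Define $R,r>0$ by $r=\nu aR$ and $rR^\beta=L/4$. Then

$$r=(\nu^\beta/4)^{1/(\beta+1)}K\ge0.35K,$$

and $R>0.9$ when $m=2$. Let $\hat c$ be the sample mean of

$$w_n=\frac{R^n\cos n\theta}{\sinh r}\sum_{k=0}^\infty\frac{r^{n/\beta+2k+1}}{\Gamma(n/\beta+2k+2)}. \tag{13}$$

These weights extend the smoothing idea of Ref. [16] to a complex direction, and $w_0=1$. For $y\ge0$ and $t>0$ one has $\Gamma(y+2k+2)\ge\Gamma(y+1)(2k+1)!$ and $t^y\le e^t\,\Gamma(y+1)$. Therefore

$$|w_n|\le\frac{(rR^\beta)^{n/\beta}}{\Gamma(n/\beta+1)}\le N^{1/4},$$

and the standard deviation of $\hat c$ is at most $N^{-1/4}$.

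The map $z(u)=Re^{i\theta}u^{-1/\beta}$ sends $\operatorname{Re}u>0$ onto the left half-plane for $m=1$, and onto $\pi/2<\arg z<3\pi/4$ for $m=2$. In both cases $\operatorname{Re}z^j\le0$ for $j\le m$, so $|g_{\boldsymbol\lambda}(z(u))|\le e^{-\lambda}$.

Expand in inverse powers of $u$ and use the inverse Laplace transform $u^{-y}\mapsto r^{y-1}/\Gamma(y)$. This gives, with absolute convergence,

$$\langle w_n\rangle_\Lambda=\frac1{\sinh r}\operatorname{Re}\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}g_{\boldsymbol\lambda}(z(u))\frac{e^{ru}}{u^2-1}du .$$

Shift the line to $\operatorname{Re}u\to0^+$. The pole at $u=1$ contributes $e^rg_{\boldsymbol\lambda}(Re^{i\theta})/2$. The remaining integral has modulus at most

$$\frac{e^{-\lambda}}{2\pi}\int_{-\infty}^{\infty}\frac{dy}{1+y^2}=\frac{e^{-\lambda}}2 .$$

Also $|g_{\boldsymbol\lambda}(Re^{i\theta})|\le e^{-\lambda-\nu R\lambda}$, where for $m=2$ one uses $R^2/\sqrt2\ge\nu R$. For $\lambda\ge a$ it follows that

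$$|\langle w_n\rangle_\Lambda|\le e^{-\lambda}\,\frac{e^{-\nu R\lambda}+e^{-r}}{1-e^{-2r}}\le4e^{-a-r}.$$

Thus $\langle|\hat c-c|\rangle\le4e^{-a-r}+N^{-1/4}\le3e^{-K/4}$.

*Proof of the lower bound.* The construction of Result 2 is repeated with a bounded approximation to the exponential. Below, $C$ denotes absolute constants that may change from line to line.

Let $b$ map $U_3$ conformally onto the unit disc, with $b(0)=0$. The first step is to show that

$$(1-|b(z)|)(1+|z|)^\beta\le C\qquad\text{on }U_3. \tag{14}$$

For $m=1$ this follows from $b=z/(6-z)$.

For $m=2$ write $z=X+iY$, so that $U_3=\{X<3,\ X^2-Y^2<3\}$. The closure of its part $Y\ge1$ lies in the open sector $\{X<4,\ X+Y>-3\}$. This sector has vertex $z_0=4-7i$ and angle $\pi/4$. On it, $\omega=\operatorname{Re}[i(z-z_0)^{-4}]$ is positive and harmonic.

The function $-\ln|b|$ is harmonic on $U_3\cap\{Y>1\}$ and tends to zero at $\partial U_3$ and at infinity. On the cross-cut $Y=1$ it is bounded, while $\omega$ is bounded away from zero. The maximum principle gives $1-|b|\le-\ln|b|\le C\omega$. The part $Y\le-1$ is treated by reflection, and the part $|Y|\le1$ is bounded. This proves Eq. (14).

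Let $h(z)=(4-z)^4e^{-a(z-1)}$, so that $|h|\le e^{Ca(1+|z|)}$. Expand $h=\sum_jh_jb^j$ on $U_3$. Put $\rho=\max_{|z|\le3/2}|b|<1$, and fix $\delta_0\in(0,1/2]$ with $\rho e^{2\delta_0}\le\sqrt\rho$. Apply Cauchy's estimate on $|b|=1-\delta$, where $\delta=\delta_0K/L$. By Eq. (14),

$$|h_j|\le\exp(Ca\delta^{-1/\beta}+2j\delta)\le\exp(CK+2j\delta).$$

Define

$$Q=\sum_{j<BL}h_jb^j,\qquad G(z)=\frac{e^{a(z-1)}Q(z)}{(4-z)^4}.$$

Summing the tail gives $|G-1|\le e^{CL}\rho^{BL/2}$ on $|z|\le3/2$. Fix the absolute constant $B$ so large that the Taylor coefficients of $G-1$ have $\ell^1$ norm at most $1/(8N)$. Since $L\delta=\delta_0K$ and $\ln L\le CK$, one also has $|Q|\le e^{CK}$ on $U_3$.

Cauchy's formula gives, for $|z|\le1$,

$$\frac{Q(z)}{(4-z)^4}=\frac1{2\pi i}\int_{\partial U_2}\frac{Q(\zeta)}{(4-\zeta)^3}\,\frac{d\zeta}{(4-z)(\zeta-z)},$$

because the arcs at infinity do not contribute. The contour consists of finitely many pieces of lines and hyperbolas, and Eq. (10) applies on it. The integrand therefore has norm at most $e^{CK}(1+|\zeta|)^{-2}$, which is integrable. Hence $G$ has the form (8), with a measure supported in $\lambda_1\ge a$ and of total variation at most $e^{CK}$.

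Let $\sigma_+-\sigma_-$ be the real part of this measure. Its net mass is $\mu=\operatorname{Re}G(1)\ge1/2$, and the mass $M$ of $\sigma_+$ satisfies $1/2\le M\le e^{CK}$. Consider the probability measures $\sigma_+/M$ and $(\mu\,\delta_{\boldsymbol\lambda=0}+\sigma_-)/M$, with clusters as in Result 2.

Their distributions of $n$ differ by at most $1/(2N)$ in $\ell^1$. Samples of $N$ complete events thus have total variation distance at most $1/4$, while the diffractive fractions differ by $\mu/M$. Integrating the triangle inequality over the common part of the two sample distributions shows that any estimator has mean error at least $3\mu/(8M)\ge e^{-CK}$ in one of them. ∎

The slow convergence for $m=2$ is thus unavoidable when the source strength is unrestricted. It disappears if the activity comes in known units, as in multi-Pomeron models [22]. Suppose that $\lambda_j=ka_j$ for $j=1,2$, with known $a_1\ge\pi$ and $a_2$, and with an arbitrary distribution of the integer $k\ge0$. Take the real weights

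$$w_n=\frac1{2\pi}\int_{-\pi/a_1}^{\pi/a_1}(it)^n(a_1+2ia_2t)\,dt. \tag{15}$$

Along $z=it$, the function $\psi=a_1(z-1)+a_2(z^2-1)$ changes by $2\pi i$ between the endpoints. Hence

$$\langle w_n\rangle_k=\frac1{2\pi i}\int e^{k\psi}d\psi=\delta_{k0}.$$

Also $|w_n|\le1+\pi a_2/a_1^2$. The sample mean is exactly unbiased, with an error of order $N^{-1/2}$.

Three points matter in applications.

1. **Trigger.** If only events with $x\ge1$ are recorded, the left side of Eq. (6) becomes $[H(s)-p(0)]/[1-p(0)]$. Its coefficients for $x\ge1$ give the recorded diffractive events. Minus its constant term gives the lost non-diffractive events per recorded event. Diffractive events with no tracks remain undetermined.
2. **Definition.** The class measured is the absence of a source in a window. A diffractive system that fills every window is counted as non-diffractive, so $c$ need not equal a generator's process fraction.
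3. **Model error.** Energy conservation, string fragmentation and leakage into a gap make the model approximate. If the true event distribution is within total variation distance $\epsilon$ of a model, the mean weight shifts by at most $2\epsilon\sup|w_n|$. For counting modulo three the shift is at most $3\epsilon/2$. The size of $\epsilon$ has not been tested here with a generator or with data.

## II. Summary

For Poisson cluster emission with arbitrary fluctuations, one minimum-bias sample determines the diffractive fraction and both multiplicity distributions. The method needs no labels, enriched sample or mutual irreducibility, and it remains exact in cases where DEMIX is biased even with ideal mixtures. It works for up to three like-sign tracks per cluster in the window, and this limit is sharp.

For two tracks per cluster, counting modulo three has the best suppression exponent among fixed bounded weights. The weights of Eq. (13) attain the best worst-case error up to a constant in the exponent. That constant, and the rate for three tracks per cluster, are not determined here. Together with the luminosity, the extracted fractions give the non-diffractive and visible diffractive cross-sections without a template for either class.
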